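\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[enableskew,vcentermath]{youngtab}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\esh}{\mathrm{esh}}
\newcommand{\lesh}{\mathrm{local\text{-}esh}}
\newcommand{\bx}{\boxtimes}
\newcommand{\LRyb}{\mathrm{LR}(\alpha,\square,\beta,\gamma)}
\newcommand{\LRby}{\mathrm{LR}(\alpha,\beta,\square,\gamma)}
\newcommand{\Kabg}{K(\gamma^c/\alpha;\beta)}

\title{Monodromy of Schubert curves via Schensted insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillespie and Levinson found a two-phase local algorithm for
evacuation-shuffling, the operation on Littlewood--Richardson tableaux that
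governs the monodromy of real Schubert curves. We give a short proof that their
algorithm is correct. List the positions of the $i$'s in the $i$-th row of a
straight-shape tableau. On this tableau, the first phase is Schensted row
insertion and the second is reverse column insertion, and the theorem follows
from Haiman's description of dual equivalence. The same observation yields their
bijections with genomic tableaux.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\alpha,\beta,\gamma$ be partitions in a $k\times(n-k)$ rectangle, of total
size $k(n-k)-1$. Imposing these three Schubert conditions, with respect to the
flags that osculate the rational normal curve at $0$, $1$ and $\infty$, cuts out
a \newword{Schubert curve} in the Grassmannian $G(k,\mathbb{C}^n)$. Levinson
\cite{Lev} showed that its real locus is a covering space of $\mathbb{RP}^1$. One
fiber is the set $\LRyb$ of skew Littlewood--Richardson tableaux with an extra
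box $\bx$ on the inner edge, and the monodromy operator is
$\omega=\sh\circ\esh$. Here $\esh$, called \emph{evacuation-shuffling}, carries
the $\bx$ to the outer edge by rectifying, promoting and un-rectifying, and $\sh$
slides it back by jeu de taquin.

Gillespie and Levinson \cite{GLa,GL} introduced an algorithm, $\lesh$, which moves
the $\bx$ directly through the skew tableau in two phases
(Definition~\ref{def:alg}). We give a new proof of their main theorem.

\begin{thm}[{\cite[Theorem 1.3]{GLa}}]\label{thm:main}
The maps $\lesh$ and $\esh$ are equal on $\LRyb$. Consequently
$\omega=\sh\circ\lesh$.
\end{thm}

We also reprove their second main result. It concerns the set $\Kabg$ of ballot
genomic tableaux, whose size is a $K$-theoretic Littlewood--Richardson
coefficient \cite{PY}. Call a move of the $\bx$ a \newword{gap} if its two
squares do not share an edge.

\begin{thm}[{\cite[Theorems 1.5 and 4.3]{GLa}}]\label{thm:K}
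Run $\lesh$ on every element of $\LRyb$. The gaps that occur in Phase~1 are in
bijection with $\Kabg$, and so are the gaps that occur in Phase~2.
\end{thm}

The idea is to keep track of positions in place of entries. We encode the input
by the position $p$ of the $\bx$ and a tableau $C$ whose $i$-th row lists the
positions of the $i$'s, and we encode the output in the same way by $p'$ and $C'$.
Both $\esh$ and $\lesh$ then turn out to solve the equation
\begin{equation}\label{eq:main}
(C\leftarrow p)\;=\;(p'\rightarrow C'),
\end{equation}
in which the arrows denote row and column insertion. Since insertion is
reversible, the solution is unique.

The original proof \cite{GL} treats the one-row case first and checks that the
tableau stays semistandard and ballot. It then cuts the tableau into horizontal
and vertical strips (the $s$-decomposition), and reaches Phase~2 through a symmetry
of dual equivalence classes under rotation and transposition. Gillespie, Levinson
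and Purbhoo \cite{GLP} obtained a shifted analog by writing $\esh$ as a composition
of coplactic operators and unpacking these into local moves. Brown and Moran
\cite{BM} gave both local and crystal-operator algorithms, in types A and B, for
an inner tableau of any size. We share with these papers the use of dual
equivalence. We need no strip decomposition, no crystal operators and no analysis
of the promotion path, and ballotness is preserved simply because insertion
produces tableaux.

Our tools are classical. The tableau $C$ is a form of the \emph{companion tableau}
familiar from proofs of the Littlewood--Richardson rule \cite{RW,vL}. Inserting on
one side and extracting on the other is a standard way to compute combinatorial
$R$-matrices; see for instance \cite{Shi}. What is new, to our knowledge, is the
identification of the two phases of $\lesh$ with the two sides of
\eqref{eq:main}.

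Section~\ref{sec:background} recalls the definitions and the textbook facts that we
use. Section~\ref{sec:local} proves Theorem~\ref{thm:main}, and
Section~\ref{sec:K} proves Theorem~\ref{thm:K}. Neither proof uses any result of
\cite{GLa,GL,GLP,BM}.

\section{Background}\label{sec:background}

\subsection{Tableaux and evacuation-shuffling}

Diagrams are drawn in the English convention. The \newword{reading order} goes
through the rows from bottom to top, each from left to right. A word is
\newword{ballot} if each of its suffixes contains at least as many $i$'s as
$(i+1)$'s, for every $i$. The \newword{suffix} of the $\bx$ consists of the entries
strictly after it in reading order. It is \newword{tied} for $(i,i+1)$ if these two
letters occur in it equally often. The \newword{standardization} of a semistandard
tableau relabels its entries $1,2,\dots$ in increasing order, breaking ties by
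reading order; it commutes with jeu de taquin slides.

Write $\gamma^c$ for the complement of $\gamma$ in the rectangle. Fix the skew shape
$\theta=\gamma^c/\alpha$, which has $N=|\beta|+1$ squares. Let $\ell$ be the number
of parts of $\beta$, and put $\beta_{\ell+1}=0$.

\begin{definition}
A \newword{punctured filling} of $\theta$ has $\bx$ in one square and positive
integers in the others, such that the integers form a ballot reading word of
content $\beta$. It belongs to $\LRyb$ if it is semistandard when $\bx$ is read as
$0$, and to $\LRby$ if it is semistandard when $\bx$ is read as $\ell+1$.
\end{definition}

Given $X\in\LRyb$, read $\bx$ as $0$ and rectify $X$ to a straight-shape tableau $R$,
noting the squares vacated by the slides. Delete the $0$, slide into its square,
and write $\ell+1$ in the square that this vacates. This gives a tableau $R'$ of
the same shape as $R$. Finally, perform outward slides on $R'$ into the noted
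squares, in reverse order. The result, with $\bx$ in place of $\ell+1$, is
$\esh(X)$. It lies in $\LRby$, because slides preserve ballotness. Note that the
same outward slides, applied to $R$, give back $X$.

\subsection{Insertion and dual equivalence}

We call a tableau \newword{standard} if its entries are distinct and increase along
rows and columns; the entries need not be consecutive. Let $C$ be a standard tableau
of straight shape and $p$ a number not in $C$.

\newword{Row insertion} $C\leftarrow p$ starts with $p$ in hand and visits rows
$1,2,\dots$. In each row, the number in hand is exchanged with the smallest larger
entry (a \newword{bump}). When there is no larger entry, the number is placed in a
new square at the end of the row. \newword{Column insertion} $p\rightarrow C$ is the
transposed procedure. To undo a column insertion whose new square is in column $j+1$,
remove that square, take its entry in hand, and visit columns $j,\dots,1$. In each
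column, exchange the number in hand with the largest smaller entry (a
\newword{reverse bump}).

Write $\equiv$ for Knuth equivalence, which on words with distinct letters is
generated by $yxz\equiv yzx$ and $xzy\equiv zxy$ for $x<y<z$. We use the following
facts \cite[Chapters 1--2 and Appendix A.2]{Ful}.
\begin{enumerate}
\item[(a)] The array is still standard after each bump. Each kind of insertion is a
bijection from the pairs $(C,p)$, with $C$ of shape $\beta$, to the standard tableaux
whose shape is $\beta$ with one square added.
\item[(b)] Each Knuth class contains the reading word of exactly one straight-shape
tableau. If $c$ is the reading word of $C$, this tableau is $C\leftarrow p$ for the
class of $cp$, and $p\rightarrow C$ for the class of $pc$.
\item[(c)] Slides preserve the Knuth class of the reading word.
\end{enumerate}

We also use the basic theorem on dual equivalence. It says that tableaux of the same
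straight shape are dual equivalent, and that dual equivalence is detected by the
inverses of the reading words.

\begin{thm}[{Haiman \cite[\S2]{Hai}; see also \cite[Appendix A.3]{Ful}}]\label{thm:haiman}
Take two standard tableaux of the same straight shape, with entries $1,\dots,N$, and
perform outward slides on both into the same sequence of squares. The resulting
tableaux have the same shape, and their reading words $v$ and $w$, viewed as
permutations, satisfy $v^{-1}\equiv w^{-1}$.
\end{thm}

\section{Local evacuation-shuffling}\label{sec:local}

\subsection{The algorithm}

\begin{definition}[{\cite[Definition 3.2]{GLa}}]\label{def:alg}
The algorithm $\lesh$ takes a punctured filling and begins in Phase~1 with $i=1$. It
stops when $i=\ell+1$.
\begin{itemize}
\item \textbf{Phase 1.} If some $i$ comes before the $\bx$ in reading order, exchange
the $\bx$ with the nearest such $i$, increase $i$ by $1$, and repeat. If there is none,
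pass to Phase~2 with the same $i$.
\item \textbf{Phase 2.} If the suffix of the $\bx$ is tied for $(i,i+1)$, increase $i$
by $1$. If not, exchange the $\bx$ with the nearest $i$ after it in reading order.
Repeat.
\end{itemize}
Each exchange is called a \newword{move}.
\end{definition}

Number the squares of $\theta$ by $1,\dots,N$ in \emph{reverse} reading order, so that
the suffix of a square consists of the squares with smaller numbers. We refer to
squares of $\theta$ by their numbers.

\begin{definition}
The \newword{companion} of a punctured filling is the pair $(C,p)$, where $p$ is the
square containing the $\bx$, and $C$ is the array of shape $\beta$ whose $i$-th row
lists the squares containing $i$, in increasing order.
\end{definition}

The ballot condition says that the $j$-th smallest square containing $i$ is smaller
than the $j$-th smallest square containing $i+1$. In other words, it says that the
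columns of $C$ increase. So punctured fillings correspond bijectively to pairs $(C,p)$
in which $C$ is a standard tableau of shape $\beta$ with entries
$\{1,\dots,N\}\setminus\{p\}$.

\begin{example}
Let $\beta=(3,2,1)$, and let $\theta$ be the shape
\[\young(:::1,::32,:654,7)\]
with its squares numbered as shown. Here is a run of $\lesh$, with the companions
underneath. The first move is in Phase~1 and the other two are in Phase~2.
\[
\begin{array}{ccccccc}
\young(:::1,::12,:\bx23,1)&\to&\young(:::1,::12,:123,\bx)&\to&
\young(:::1,::12,:1\bx3,2)&\to&\young(:::1,::12,:13\bx,2)\\[9mm]
\young(137,25,4)\,,\ 6&&\young(136,25,4)\,,\ 7&&
\young(136,27,4)\,,\ 5&&\young(136,27,5)\,,\ 4
\end{array}
\]
Row-inserting $6$ into the first companion tableau and column-inserting $4$ into the
last both give the tableau with rows $136$, $257$ and $4$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}

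For a filling $X$ of $\theta$ by integers, let $\rho(X)$ be the word that lists the
squares in decreasing order of their entries. Squares with equal entries are listed in
increasing order.

\begin{lemma}\label{lem:esh}
If $X\in\LRyb$ has companion $(C,p)$, then the companion $(C',p')$ of $X'=\esh(X)$
satisfies \eqref{eq:main}.
\end{lemma}

\begin{proof}
Read $\bx$ as $0$ in $X$ and as $\ell+1$ in $X'$, and let $v$ and $w$ be the reading
words of the two standardizations. The tableaux $X$ and $X'$ come from $R$ and $R'$ by
the same outward slides, so $v^{-1}\equiv w^{-1}$ by Theorem~\ref{thm:haiman}.

Reversing a word and replacing each letter $x$ by $N+1-x$ interchanges the two Knuth
relations. This operation turns $v^{-1}$ into $\rho(X)$ and $w^{-1}$ into $\rho(X')$,
so $\rho(X)\equiv\rho(X')$. But $\rho(X)=cp$ and $\rho(X')=p'c'$, where $c$ and $c'$
are the reading words of $C$ and $C'$. Now apply (b).
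\end{proof}

\begin{lemma}\label{lem:local}
Run $\lesh$ on any punctured filling, with companion $(C,p)$. The moves of Phase~1 are
the bumps of $C\leftarrow p$. The moves of Phase~2 are the reverse bumps that undo a
column insertion, starting from the new square of $C\leftarrow p$. In particular, the
algorithm is well defined, and its output is a punctured filling whose companion
$(C',p')$ satisfies \eqref{eq:main}.
\end{lemma}

\begin{proof}
At each moment, let $q$ be the square containing the $\bx$, and let $D$ be the array
whose $i$-th row lists the squares containing $i$. Think of $q$ as the number in hand.
A move exchanges $q$ with an entry of $D$.

\emph{Phase 1.} The nearest $i$ before the $\bx$ is the smallest entry of row $i$ that
exceeds $q$, so each move is a bump. The phase ends at the first row $s\le\ell+1$ with
no such entry, and this is where row insertion ends. At that moment, $C\leftarrow p$ is
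$D$ with $q$ added in row $s$ and column $\beta_s+1$.

\emph{Phase 2.} Let $j$ be $\beta_s$ minus the number of moves made so far in this
phase. We claim that, throughout the phase,
\begin{equation}\label{eq:inv}
\text{$D$ is standard, and exactly $j$ entries of row $i$ are less than $q$.}
\end{equation}
This holds at the start, when $i=s$. Given \eqref{eq:inv}, at most $j$ entries of row
$i+1$ are less than $q$. If exactly $j$ are, then the suffix is tied, so $i$ increases
and \eqref{eq:inv} persists.

Otherwise $j\ge1$, and the entry $D(i+1,j)$ is absent or exceeds $q$. Thus $D(i,j)$ is
the largest entry less than $q$ \emph{both in its row and in its column}. The statement
about its row makes it the nearest $i$ after the $\bx$, so the algorithm exchanges it
with $q$. The statement about its column makes this exchange the reverse bump in column
$j$. Together they show that \eqref{eq:inv} now holds with $j-1$ in place of $j$.

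Every step increases $i$ or decreases $j$, so the algorithm reaches $i=\ell+1$. That row
is empty, so $j=0$. Hence Phase~2 has performed the reverse bumps in columns
$\beta_s,\dots,1$, in that order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas~\ref{lem:esh} and~\ref{lem:local}, the companions of $\esh(X)$ and $\lesh(X)$
both solve \eqref{eq:main} with $C'$ of shape $\beta$. By (a) there is only one such
solution, and a punctured filling is determined by its companion.
\end{proof}

\section{Connections to $K$-theory}\label{sec:K}

We take the description of genomic tableaux in \cite[\S4.1]{GLa} as our definition.

\begin{definition}
A \newword{marked filling} $(U,a,b)$ consists of a filling $U$ of $\theta$, whose content
is $\beta$ with one extra $i$, and two squares $a<b$ containing $i$. We require that no
$i$ lie between $a$ and $b$ in reading order, and that deleting either square leave a
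ballot word. It is a \newword{ballot genomic tableau} if, in addition, $U$ is semistandard
and $a$ and $b$ do not share an edge. These form the set $\Kabg$.
\end{definition}

Putting the $\bx$ in square $b$ or in square $a$ gives two punctured fillings. Their
companion tableaux $C_a$ and $C_b$ agree except in one square of row $i$, where they
contain $a$ and $b$ respectively. Conversely, any such pair of companion tableaux comes
from a unique marked filling. By Lemma~\ref{lem:local} and (a), every move that exchanges
the $\bx$ with an $i$ therefore gives a marked filling: mark the two squares and write $i$
in both. We show that this map gives the bijections of Theorem~\ref{thm:K}.

The pair $(C_a,C_b)$ amounts to a set-valued tableau with one doubly occupied square. The
next lemma is in the spirit of Buch's insertion for set-valued tableaux \cite{Buch}, which
Pechenik and Yong \cite{PY} relate to genomic tableaux.

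\begin{lemma}\label{lem:once}
Run $\lesh$ on all punctured fillings, semistandard or not. Each marked filling comes from
exactly one move of Phase~1 and exactly one move of Phase~2.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local} and (a), the runs of Phase~1 are all the row insertions
$C\leftarrow p$, and the runs of Phase~2, read backwards, are all the column insertions
$p'\rightarrow C'$. By transposition, it suffices to show that exactly one row insertion
has a bump that changes $C_b$ to $C_a$.

We induct on the row $i$ in which they differ. If $i=1$, the insertion is
$C_b\leftarrow a$. Let $i>1$, and let $a'$ be the largest entry less than $a$ in row $i-1$
of $C_b$. Since $C_a$ is standard, $a'$ exists and lies weakly to the right of $b$. So the
entry below $a'$, if any, is at least $b$, and replacing $a'$ by $a$ in $C_b$ gives a
standard tableau $E$. An insertion changes $C_b$ to $C_a$ in row $i$ if and only if it
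changes $E$ to $C_b$ in row $i-1$. By induction, exactly one insertion does so.
\end{proof}

\begin{lemma}\label{lem:ss}
Suppose that a gap in the run of $\lesh$ on a punctured filling $X$ gives $(U,a,b)$. Then
$X\in\LRyb$ if and only if $U$ is semistandard.
\end{lemma}

\begin{proof}
Call an ordering of the squares \emph{admissible} if, whenever two squares share an edge,
the lower or right-hand one comes first. A filling $Y$ is semistandard exactly when
$\rho(Y)$ is admissible.

We first recall why Knuth moves preserve admissibility. Such a move acts on three
consecutive letters, with values $x<y<z$, by interchanging $x$ and $z$. It can do harm only
if the squares $x$ and $z$ share an edge. In that case $z$ is directly below $x$, and $y$
is to the left of $x$ or to the right of $z$, so $x,y,z$ are three corners of a rectangle
in $\theta$. An admissible word lists the fourth corner between the southeast and northwest
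corners. This is impossible, since those two are among the three consecutive letters.

Read $\bx$ as $0$ in $X$, so that $\rho(X)=cp$. We now compare this word with $\rho(U)$.

\emph{Phase 1.} When $a$ bumps $b$ from a row $ubv$, the Knuth relations give
$ubv\,a\equiv ubav\equiv b\,uav$. Applying this to the earlier bumps, and its first half to
the current one, shows that $cp$ is Knuth equivalent to $\rho(U)$ with the consecutive
letters $a,b$ interchanged. These squares do not share an edge, so the interchange does not
affect admissibility.

\emph{Phase 2.} Read $\bx$ as the current value of $i$. At the start of the phase, the word
$\rho$ of the filling is the reading word of $C\leftarrow p$, so it is equivalent to $cp$.
Moves do not change the filling. When $i$ increases, rows $i$ and $i+1$ of $D$, say
$x_1x_2\cdots$ and $y_1y_2\cdots$, each have exactly $j$ entries less than $q$. The
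corresponding factors of $\rho$, after and before the increase, are the reading words of the
two sides of the slide
\[
\begin{array}{ccccccc}
\bullet&x_1&\cdots&x_{j-1}&x_j&x_{j+1}&\cdots\\
y_1&y_2&\cdots&y_j&q&y_{j+1}&\cdots
\end{array}
\quad\longrightarrow\quad
\begin{array}{cccccc}
x_1&\cdots&x_j&q&x_{j+1}&\cdots\\
y_1&\cdots&y_j&y_{j+1}&y_{j+2}&\cdots
\end{array}
\]
By (c), the Knuth class of $\rho$ never changes, so $cp\equiv\rho(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Fix a phase. By Lemma~\ref{lem:once}, its gaps, taken over all punctured fillings,
correspond bijectively to the marked fillings in which $a$ and $b$ do not share an edge. By
Lemma~\ref{lem:ss}, the gaps with input in $\LRyb$ correspond to those in which $U$ is also
semistandard, that is, to $\Kabg$. Under this bijection, a gap that exchanges the $\bx$ with
an $i$ gives a genomic tableau whose extra entry is $i$.
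\end{proof}

\end{document}
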